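# Amplifying a Randomized Predictor at the Minimax Rate via Adaptive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majority voting over repeated queries is a standard way to improve a randomized predictor, but it can do harm when the predictor beats chance only on average over a collection of questions. Han, Xu, Lyu and Zhou recently characterized the procedures that never do harm, and measured each one by its deficit relative to an oracle. For $n$ binary questions and $B$ queries, their bounds place the minimax deficit between the orders $\sqrt{n/B}$ and $\sqrt{n\log n/B}$. We close this gap. When the largest absolute response mean is at least $\kappa$, the minimax deficit equals
$$\min\Big\{1-\kappa,\ \tfrac1\kappa\sqrt{(1-\kappa)n/B}\Big\}$$
up to universal constants, for all $n\ge2$, $B\ge n$ and $\kappa\in(0,1)$. One sequential procedure attains this rate without knowing $\kappa$. By contrast, every procedure that caps the number of queries per question in advance must pay the logarithmic factor.

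## 1. Introduction

A common way to spend extra computation on a randomized predictor, such as a language model, is to ask each question several times and report the most frequent answer (Wang et al., 2023). Voting helps on the questions that the predictor usually gets right, and hurts on those that it usually gets wrong. Average accuracy can therefore fall as the number of queries grows (Chen et al., 2024).

It is natural to require that repeated querying never be worse than asking each question once, provided that a single query beats chance on average. Han, Xu, Lyu and Zhou (2026), hereafter HXLZ, showed that this requirement is rigid. The procedure must multiply all of the unknown response means by *exactly* the same factor. The question is then how large this factor can be made with a given budget.

### 1.1. Contributions and related work

The *deficit* of a procedure is the fraction of an oracle's advantage over chance that it fails to obtain. Suppose that the largest absolute response mean is at least a fixed $\kappa$. HXLZ proved that every procedure meeting the requirement has worst-case deficit at least of order $\sqrt{n/B}$, and that equal allocation attains this order up to a factor $\sqrt{\log(2n)}$. Their bounds leave open whether the logarithm can be removed.

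**Minimax rate.** Our main result (Theorem 3.1) removes it, and also determines the dependence on $\kappa$. In particular, for fixed $\kappa$, a bounded average number of queries per question recovers any fixed fraction (less than one) of the oracle's advantage, however many questions there are. Theorem 3.2 shows that this is impossible with fixed caps.

The method has two ingredients. First, we maintain a vector of running sums whose expectation at any bounded stopping time is proportional to the vector of response means. This gives exact common scaling under adaptive sampling. Second, we choose the queries so that the largest sum exceeds its target by only $O(\sqrt{nt})$ after $t$ steps.

**Related work.** The model, the characterization of dominance and the deficit are due to HXLZ, who relate their oracle to the aggregation rule of Balsubramani and Freund (2015). Using Bernstein polynomials, they found the uniformly optimal procedure under fixed odd caps. For fixed $n$, they also obtained exact local constants when two questions nearly tie. Our bounds concern rates and do not replace those constants.

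Multiplying the mean of one coin by a known factor is a Bernoulli factory problem (Keane and O'Brien, 1994; Nacu and Peres, 2005; Huber, 2016), and martingale constructions appear in Łatuszyński et al. (2011). Here the factor is learned from the data and shared by $n$ coins, and the number of tosses has a sure bound.

Adaptive sampling is known to remove logarithms in best-arm selection (Even-Dar et al., 2006). The potential function that we use comes from the minimax bandit algorithm of Audibert and Bubeck (2009), and is closely related to the barrier of Batson et al. (2012). Importance weighting around a predictable baseline is also standard for bandits (Zimmert and Seldin, 2021), and our tuning follows the self-confident approach of Auer et al. (2002). The positivity argument in our lower bound is in the spirit of lower bounds for nonnegative juntas (Göös et al., 2016).

### 1.2. Background and setup

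We work in the model of HXLZ. The symbol $\|\cdot\|$ always denotes the supremum norm.

**Queries.** There are $n\ge2$ questions and an unknown vector $\mu\in[-1,1]^n$. A query to question $i$ returns $x\in\{-1,1\}$, whose conditional mean given the past is $\mu_i$. A procedure $A$ may use auxiliary randomness and may choose its queries adaptively. It returns $\hat y\in\{-1,1\}^n$, and we write $\psi_A(\mu)=\mathbb E_\mu[\hat y]$.

**Dominance.** The true answers form a vector in $\{-1,1\}^n$ with arbitrary mean $\theta$, independent of the queries and the auxiliary randomness. The expected proportion of errors is $\frac12-\frac1{2n}\theta^\top\psi_A(\mu)$. The *baseline* queries each question once and has $\psi(\mu)=\mu$, so it beats chance when $\theta^\top\mu>0$.

A procedure *dominates* the baseline if $\theta^\top(\psi_A(\mu)-\mu)\ge0$ whenever $\theta^\top\mu>0$. A linear functional that is nonnegative on this half-space is a nonnegative multiple of its normal. Hence dominance is equivalent to
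$$\psi_A(\mu)=c_A(\mu)\,\mu\quad\text{with}\quad c_A(\mu)\ge1,\qquad\text{for all }\mu\ne0 \tag{1.1}$$
(HXLZ, Proposition 2.5).

**Deficit.** Since $\|\psi_A(\mu)\|\le1$, the factor $c_A(\mu)$ is at most the oracle value $1/\|\mu\|$. The deficit is
$$\eta_A(\mu):=1-\|\mu\|\,c_A(\mu)\in[0,\,1-\|\mu\|]. \tag{1.2}$$

**Problem formulation.** Let $\mathcal D_B$ be the class of dominating procedures that never use more than $B$ queries, where $B\ge n$ is an integer. We seek the order of
$$\eta^*(n,B,\kappa):=\inf_{A\in\mathcal D_B}\ \sup_{\|\mu\|\ge\kappa}\eta_A(\mu).$$

**Sources of difficulty.** Under equal allocation, the largest of $n$ sample means can overshoot $\|\mu\|$ by order $\sqrt{n\log n/B}$. One would like to re-examine the questions that appear to lead. However, the identity (1.1) allows no selection bias, however small, and the budget must hold on every run.

**Outline.** Section 2 gives the method, Section 3 states the results, and Section 4 discusses their use. The proofs are in Appendices A–E.

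## 2. Method

Suppose that $S_t\in\mathbb R^n$ is a process for which $S_t-t\mu$ is a mean-zero martingale. For any bounded stopping time $\tau$ and any constant $T>0$,
$$\mathbb E[S_\tau/T]=\frac{\mathbb E[\tau]}{T}\,\mu. \tag{2.1}$$
All coordinates share the same factor, because they share the same clock. If $\|S_\tau\|\le T$, then $S_\tau/T$ can be rounded randomly to a vector of signs. If also $\tau\ge T$, then the rounded vector satisfies (1.1). The aim is to build a process that takes as long as possible to leave the cube $[-T,T]^n$.

**Algorithm 1 (Unbiased running sums).**

Start the clock at $t=4n$. Query each question once, obtaining $x_1,\dots,x_n$. Set $S_{4n}=4n(x_1,\dots,x_n)$ and $a_{4n}=16n$.

**For** $t=4n,4n+1,\dots$:

- Find the unique $u>\|S_t\|$ for which the weights
$$w_i:=\frac{a_t}{(u-|S_{t,i}|)^2},\qquad v_i:=\frac{a_t}{(u+|S_{t,i}|)^2}$$
satisfy
$$\textstyle\sum_{i=1}^n(w_i+v_i)=1. \tag{2.2}$$
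- Draw a question $I$ with probabilities $\pi_i:=\frac12\big(\frac1n+w_i+v_i\big)$, and query it to obtain $x$.
- Let $b_i=1$ if $S_{t,i}\ge0$, and $b_i=-1$ otherwise. Put $J_i:=(1-b_ix)\,1\{I=i\}/\pi_i$.
- Update
$$S_{t+1,i}:=S_{t,i}+b_i(1-J_i),\qquad a_{t+1}:=a_t+\textstyle\sum_{i=1}^n(w_iJ_i+2v_i).$$

**Remark.** Each sum moves away from zero at unit speed, and is pushed back only when a response disagrees with its sign. This yields the pathwise bound $\|S_t\|\le t$, which is what ensures that the factor in (2.1) is at least one. By time $t$, the algorithm has used $t-3n$ queries.

### 2.1. Stopping rule with a pilot run

The size $T$ of the cube should be of order $\|\mu\|B$. We estimate this quantity with half of the budget.

**Algorithm 2 (Dominating prediction with budget $B$).**

If $B<8n$, use the baseline. Otherwise, put $m=\lfloor B/2\rfloor$ and proceed as follows.

- Run Algorithm 1 until time $m$, and let $R$ be the norm of the final vector. Set $T:=\max\{4n,\lfloor R/4\rfloor\}$.
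- Run Algorithm 1 again with new queries. Stop at the first time $\tau$ such that $\|S_\tau\|>T-1$ or $\tau=m$.

**Return:** signs $\hat y_i$, where $\hat y_i=1$ with probability $\frac12(1+S_{\tau,i}/T)$.

## 3. Main result

For $\nu>0$ and $\kappa\in(0,1]$, define
$$r(\nu,\kappa):=\min\Big\{1-\kappa,\ \frac1\kappa\sqrt{\frac{(1-\kappa)\nu}{B}}\Big\}.$$

### 3.1. The minimax rate

**Theorem 3.1 (Minimax deficit).** *Let $n\ge2$ and $B\ge n$.*

*(a) Algorithm 2 belongs to $\mathcal D_B$, and its deficit is at most $1100\,r(n,\|\mu\|)$ at every $\mu\ne0$.*

*(b) For every $A\in\mathcal D_B$ and $\kappa\in(0,1)$, we have $\sup_{\|\mu\|\ge\kappa}\eta_A(\mu)\ge r(n,\kappa)/240$.*

*Since $r(n,\kappa)$ is non-increasing in $\kappa$, it follows that*
$$\tfrac1{240}\,r(n,\kappa)\ \le\ \eta^*(n,B,\kappa)\ \le\ 1100\,r(n,\kappa).$$

**Remarks.** For fixed $\kappa$, the order of the bound in (b) is due to HXLZ. We prove it here with a constant that is uniform in $\kappa$. The two terms of $r(n,\kappa)$ cross at $B=n/(\kappa^2(1-\kappa))$. Up to constants, this is the budget needed to remove most of the baseline's worst-case deficit $1-\kappa$.

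### 3.2. The cost of fixed caps

Let $\mathcal D(k)$ be the class of dominating procedures that query each question $i$ at most $k_i$ times, where $k=(k_1,\dots,k_n)$ is deterministic. Such procedures may still choose the order of their queries adaptively, and may stop early.

**Theorem 3.2 (Fixed caps).** *There is a universal constant $c>0$ such that, if $n\ge2$, $B\ge n$, $\sum_ik_i\le B$ and $\kappa\in(0,1)$, then every $A\in\mathcal D(k)$ satisfies*
$$\sup_{\|\mu\|\ge\kappa}\eta_A(\mu)\ge c\,r(n\log n,\kappa).$$

Thus the logarithm in the upper bound of HXLZ is sharp for fixed caps. For fixed $\kappa$ and $B\ge n\log n$, adaptive allocation improves the minimax deficit by a factor of exact order $\sqrt{\log n}$.

## 4. Practical considerations

### 4.1. Extension to real-valued responses

The proof of Theorem 3.1(a) uses only that the responses lie in $[-1,1]$ and have conditional means $\mu_i$. It therefore applies to bounded scores, whose conditional distributions may otherwise change over time. In the baseline branch, each score is rounded randomly to a sign.

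### 4.2. Computational cost and the choice of budget

Each step of Algorithm 1 solves the monotone scalar equation (2.2), at a cost of $O(n)$ operations per evaluation. Dominance does not depend on solving it exactly. It needs only that the sampling probabilities satisfy $\pi_i\ge1/(2n)$ and are the ones used to define $J_i$.

For a target deficit $\epsilon<(1-\kappa)/240$, Theorem 3.1 shows that a budget of order $n(1-\kappa)/(\kappa\epsilon)^2$ is necessary and sufficient. The numerical constants have not been optimized, and the theorem does not show that Algorithm 2 improves on equal caps for moderate $n$.

## 5. Conclusion

We have determined the minimax deficit of dominating procedures up to universal constants, jointly in the number of questions, the budget and the largest response mean. Exact common scaling turns out to be compatible with fully adaptive sampling, and adaptivity saves the factor $\sqrt{\log n}$. The sharp constant for large $n$, and the analogous rate for questions with many possible answers, remain to be found.

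---

# Supplementary Material

## Outline of appendices

Appendix A derives Theorem 3.1(a) from a bound on $\mathbb E\|S_\tau\|$ (Theorem A.1). This bound is the main technical step, and is proved in Appendix B. Appendices C and D prove the two lower bounds. Appendix E contains two elementary lemmas used in Appendices A and B.

**Notation.** We put $M=\|\mu\|$ and fix an index $i^*$ with $|\mu_{i^*}|=M$. In a run of Algorithm 1, the symbol $\mathcal F_t$ denotes the history up to the formation of $S_t$.

## Appendix A. Proof of Theorem 3.1(a)

### A.1. Dominance

Assume $B\ge8n$, since otherwise the procedure is the baseline. Each of the two runs uses at most $m$ queries, so the budget is respected.

By Lemma E.1(i), we have $R\le m$, and hence $4n\le T\le m$. The same lemma gives two further facts.

- We have $\|S_\tau\|\le T$. If $\tau=4n$, this follows from $\|S_{4n}\|\le4n$. Otherwise $\|S_{\tau-1}\|\le T-1$, so $\|S_\tau\|\le\max\{T,4n\}=T$.
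- We have $\tau\ge T$. Indeed, either $\tau=m$, or $\tau\ge\|S_\tau\|>T-1$, and both $\tau$ and $T$ are integers.

The first fact shows that the output is well defined. Let $\mathbb E'$ and $\mathbb P'$ denote expectation and probability given the pilot run. Lemma E.1(ii) and optional stopping give
$$\mathbb E'[\hat y]=\mu\,\mathbb E'[\tau]/T.$$
Therefore (1.1) holds with $c(\mu)=\mathbb E[\tau/T]\ge1$. The deficit is
$$\eta(\mu)=\mathbb E[d],\qquad d:=1-M\,\mathbb E'[\tau]/T.$$
Also $0\le d\le1$, because $M\,\mathbb E'[\tau]=|\mathbb E'[S_{\tau,i^*}]|\le T$.

### A.2. The norm of the running sums

**Theorem A.1.** *In Algorithm 1, every bounded stopping time $\tau\ge4n$ satisfies*
$$\mathbb E\|S_\tau\|\le M\,\mathbb E[\tau]+23\sqrt{n(1-M)\mathbb E[\tau]}+144n.$$

### A.3. Bounding the deficit

Put $\rho:=M^{-1}\sqrt{(1-M)n/B}$. Since $\eta(\mu)\le1-M$ by (1.2), it suffices to prove $\eta(\mu)\le1100\rho$. This is immediate if $\rho\ge(1-M)/8$.

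Assume from now on that $\rho<(1-M)/8$. Then
$$\frac{n}{M^2B}=\frac{\rho^2}{1-M}\le\frac\rho8\le\frac1{64}.$$
In particular, $B\ge64n$, so the baseline branch is not used and $m\ge B/3$. It follows that
$$\frac n{Mm}\le\frac n{M^2m}\le\frac{3\rho}8,\qquad \frac{\sqrt{n(1-M)m}}{Mm}\le\sqrt3\,\rho,\qquad 4n\le\frac{Mm}2. \tag{A.1}$$
Define $\Delta:=23\sqrt{n(1-M)m}+144n$. By (A.1),
$$\frac{\Delta}{Mm}\le94\rho,\qquad\frac{\Delta+1}{Mm}\le95\rho. \tag{A.2}$$
For any run of Algorithm 1 continued to time $m$, Chebyshev's inequality and Lemma E.1(ii) give
$$\mathbb P\big(|S_{m,i^*}|\le Mm/2\big)\le\frac{32n}{M^2m}\le12\rho. \tag{A.3}$$

**The pilot run.** By (A.3), we have $\mathbb P(R<Mm/2)\le12\rho$.

If $M\ge1/2$, then $R\le m\le2Mm$ always. If $M<1/2$, then Theorem A.1 and Lemma E.1(ii) give
$$\mathbb E(R-Mm)_+=\mathbb E(R-Mm)+\mathbb E(Mm-R)_+\le\Delta+\sqrt{8nm}\le\Delta+4\sqrt{n(1-M)m}.$$
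By Markov's inequality, (A.1) and (A.2), we obtain $\mathbb P(R>2Mm)\le101\rho$.

Hence the event $\mathcal G:=\{Mm/2\le R\le2Mm\}$ fails with probability at most $113\rho$. We always have $T\ge R/5$, as one sees by treating $R\ge20$ and $R<20$ separately. Using the last inequality in (A.1), we conclude that
$$Mm/10\le T\le Mm/2\qquad\text{on }\mathcal G. \tag{A.4}$$

**The second run.** Let $p:=\mathbb P'(\|S_\tau\|\le T-1)$. Theorem A.1 and $\tau\le m$ give
$$(T-1)(1-p)\le\mathbb E'\|S_\tau\|\le M\,\mathbb E'[\tau]+\Delta,$$
and so $d\le p+(\Delta+1)/T$.

On $\mathcal G$, the event $\|S_\tau\|\le T-1$ forces $\tau=m$ and $|S_{m,i^*}|\le Mm/2$. Thus $p\le12\rho$ by (A.3), and $d\le12\rho+950\rho$ by (A.2) and (A.4). Off $\mathcal G$, we use $d\le1$. Altogether,
$$\eta(\mu)\le962\rho+113\rho\le1100\rho.\qquad\square$$

## Appendix B. Proof of Theorem A.1

For $a>0$ and $s\in\mathbb R^n$, define
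$$\Phi_a(s):=\min_{u>\|s\|}\Big\{u+a\sum_{i=1}^n\Big(\frac1{u-s_i}+\frac1{u+s_i}\Big)\Big\}. \tag{B.1}$$
The objective is strictly convex in $u$ and diverges at both ends of its domain. When $(a,s)=(a_t,S_t)$, its stationarity condition is (2.2).

**One step.** Fix $t$, and abbreviate $(S_t,a_t)$ by $(S,a)$ and $(S_{t+1},a_{t+1})$ by $(S',a')$. Let $u,w_i,v_i,\pi_i,b_i,J_i$ be as in Algorithm 1, and put
$$g_i:=u-|S_i|,\qquad h_i:=u+|S_i|,\qquad\gamma:=\sqrt{n/a}.$$
Then $g_i\le h_i$ and $v_i\le w_i$. Since $a\ge16n$, we also have $\gamma\le1/4$.

The inequality of arithmetic and geometric means gives $\pi_i\ge\sqrt{w_i/n}=1/(\gamma g_i)$. Together with $\pi_i\le1$ and $0\le J_i\le2/\pi_i$, this implies
$$\frac1{h_i}\le\frac1{g_i}\le\gamma,\qquad J_i\le2\gamma g_i\le\frac{h_i}2. \tag{B.2}$$

We bound $\Phi_a(S')$ by inserting $u+1$ into (B.1). The two denominators for question $i$ become
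$$u+1-b_iS_i'=g_i+J_i,\qquad u+1+b_iS_i'=h_i+2-J_i.$$
They are at least $g_i$ and $h_i/2$ respectively, so the choice $u+1$ is admissible. Next, use the identity
$$\frac a{g+y}-\frac ag=\frac a{g^2}\Big(-y+\frac{y^2}{g+y}\Big).$$
With (B.2) and $(2-J_i)^2\le4+J_i^2$, it yields
$$\frac a{g_i+J_i}-\frac a{g_i}\le-w_iJ_i+2\gamma w_iJ_i$$
and
$$\frac a{h_i+2-J_i}-\frac a{h_i}\le-v_i(2-J_i)+\frac{2v_i(4+J_i^2)}{h_i}\le-v_i(2-J_i)+8\gamma v_i+4\gamma w_iJ_i.$$
Define
$$Z_t:=\sum_{i=1}^n\big(w_iJ_i+v_i(2-J_i)\big),\qquad G_t:=\sum_{i=1}^n(w_iJ_i+2v_i)=a'-a.$$
Summing the previous bounds over $i$ gives $\Phi_a(S')\le\Phi_a(S)+1-Z_t+6\gamma G_t$. By Lemma E.2(ii),
$$\Phi_{a'}(S')\le\Phi_a(S)+1-Z_t+(6+\sqrt2)\gamma G_t.$$

Since $\pi_I\ge w_I/2$ and $\sum_iv_i\le1/2$, we have $0\le G_t\le5$. As $a\ge32$, it follows that
$$\gamma G_t=\big(1+\sqrt{a'/a}\big)\big(\sqrt{na'}-\sqrt{na}\big)\le2.1\big(\sqrt{na'}-\sqrt{na}\big).$$
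Consequently,
$$\Phi_{a'}(S')\le\Phi_a(S)+1-Z_t+16\big(\sqrt{na'}-\sqrt{na}\big). \tag{B.3}$$

**Summation.** Lemma E.2(i) bounds the initial potential by $4n+2\sqrt{32}\,n\le16n$. Also, $\sqrt{na_\tau}-\sqrt{na_{4n}}\le\sqrt{n(a_\tau-a_{4n})}$. Summing (B.3) over $4n\le t<\tau$ therefore gives the pathwise bound
$$\|S_\tau\|\le\tau+12n-\sum_{t}Z_t+16\Big(n\sum_{t}G_t\Big)^{1/2}, \tag{B.4}$$
where both sums run over the same range of $t$.

**Expectations.** Since $\mathbb E[J_i\mid\mathcal F_t]=1-b_i\mu_i$, equation (2.2) gives
$$\mathbb E[Z_t\mid\mathcal F_t]=\sum_{i=1}^n\big(w_i(1-b_i\mu_i)+v_i(1+b_i\mu_i)\big)\ge1-M.$$
Moreover, $v_i\le w_i$ implies $2v_i\le w_i(1-b_i\mu_i)+v_i(1+b_i\mu_i)$. Hence
$$\mathbb E[G_t\mid\mathcal F_t]\le2\,\mathbb E[Z_t\mid\mathcal F_t].$$

Put $z:=\mathbb E[\sum_tZ_t]$ and $z_0:=(1-M)(\mathbb E[\tau]-4n)$. Because $\{t<\tau\}\in\mathcal F_t$, the last two displays give $z\ge z_0$ and $\mathbb E[\sum_tG_t]\le2z$. By (B.4) and Jensen's inequality,
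$$\mathbb E\|S_\tau\|\le\mathbb E[\tau]+12n-z+16\sqrt{2nz}.$$
Now use $\sqrt z\le\sqrt{z_0}+\sqrt{z-z_0}$, and the bound $16\sqrt{2ny}-y\le128n$ for $y\ge0$. This gives
$$\mathbb E\|S_\tau\|\le\mathbb E[\tau]-z_0+23\sqrt{nz_0}+140n.$$
Finally, $\mathbb E[\tau]-z_0\le M\,\mathbb E[\tau]+4n$ and $z_0\le(1-M)\mathbb E[\tau]$. $\square$

## Appendix C. Proof of Theorem 3.1(b)

Fix $A\in\mathcal D_B$, and let $\bar\eta:=\sup_{\|\mu\|\ge\kappa}\eta_A(\mu)$. Write $\kappa=\tanh\beta$, and put
$$\delta:=\min\Big\{\frac\kappa4,\ \frac15\sqrt{\frac n{B(1-\kappa^2)}}\Big\},\qquad\kappa_j:=\tanh(\beta+j\delta)\quad(j=0,1,2).$$
Let $\mathbb E^\circ$ refer to the parameter with all coordinates equal to $\kappa_1$. To *perturb* a coordinate means to replace it by $\kappa_0$ or $\kappa_2$, each with probability $1/2$. All parameters obtained in this way have norm at least $\kappa$.

**A pathwise bound on likelihood ratios.** Let $N_j$ be the number of queries to question $j$, and let $X_j$ be the sum of the responses to them. The likelihood ratios for changing coordinate $j$ to $\kappa_2$ or $\kappa_0$ are
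$$L_j^\pm=e^{\pm\delta X_j}\Big(\frac{\cosh(\beta+\delta)}{\cosh(\beta+\delta\pm\delta)}\Big)^{N_j}.$$
When two coordinates are changed, these ratios multiply. From the identity $\cosh(y+\delta)\cosh(y-\delta)=\cosh^2y+\sinh^2\delta$, we obtain
$$\frac{L_j^++L_j^-}2\ge\sqrt{L_j^+L_j^-}=\big(1+(1-\kappa_1^2)\sinh^2\delta\big)^{-N_j/2}\ge1-\frac{N_j}2(1-\kappa^2)\sinh^2\delta.$$

Choose disjoint sets $H_1,H_2$ of questions, each of size at least $n/4$. If $n\ge3$, take both inside $\{2,\dots,n\}$. If $n=2$, take $H_1=\{1\}$ and $H_2=\{2\}$.

Let $\Lambda_l$ be the average of $(L_j^++L_j^-)/2$ over $j\in H_l$. Since $\sum_jN_j\le B$ on every run, and $\sinh^2\delta\le1.03\,\delta^2$, we have surely
$$\Lambda_l\ge1-\frac{2B}n(1-\kappa^2)\sinh^2\delta\ge\lambda:=\frac78,\qquad l=1,2. \tag{C.1}$$

**A positivity constraint.** Define $F(\mu):=2\mathbb P_\mu(\hat y_1=-1)$ and $f(\mu):=1-\mu_1/\|\mu\|$. By (1.1) and (1.2),
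$$F(\mu)=f(\mu)+\frac{\mu_1}{\|\mu\|}\eta_A(\mu).$$
Thus $f\le F\le f+\bar\eta$ at all of the parameters under consideration.

Let $F_0$ be the value of $F$ at the unperturbed parameter. Let $F_l$ be its average when one uniformly chosen coordinate in $H_l$ is perturbed. Let $F_{12}$ be its average when this is done independently in both sets. Define $f_0,f_1,f_2,f_{12}$ in the same way, and note that $f_0=0$. By (C.1),
$$0\le2\,\mathbb E^\circ\big[(\Lambda_1-\lambda)(\Lambda_2-\lambda)1\{\hat y_1=-1\}\big]=F_{12}-\lambda(F_1+F_2)+\lambda^2F_0.$$
It follows that
$$2\bar\eta\ge\lambda(f_1+f_2)-f_{12}. \tag{C.2}$$

**Evaluation.** Put $q:=1-\kappa_1/\kappa_2$ and $q':=1-\kappa_0/\kappa_1$.

- If $n\ge3$, then $f_1=f_2=q/2$ and $f_{12}=3q/4$.
- If $n=2$, then $f_1=q'/2$, $f_2=q/2$, and $f_{12}=\frac14(1-\kappa_0/\kappa_2)\le\frac14(q+q')$.

In either case, the right side of (C.2) is at least $q/8$, so $\bar\eta\ge q/16$.

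Since $\delta\le\kappa/4$, we have $\cosh(\beta+\delta)\le1.3\cosh\beta$ and
$$\sinh(\beta+2\delta)=(\kappa\cosh2\delta+\sinh2\delta)\cosh\beta\le1.7\,\kappa\cosh\beta.$$
Therefore
$$q=\frac{\sinh\delta}{\cosh(\beta+\delta)\sinh(\beta+2\delta)}\ge\frac{\delta(1-\kappa^2)}{3\kappa}.$$
Substituting the value of $\delta$ gives
$$\bar\eta\ge\min\Big\{\frac{1-\kappa^2}{192},\ \frac1{240\kappa}\sqrt{\frac{(1-\kappa^2)n}B}\Big\}\ge\frac{r(n,\kappa)}{240}.\qquad\square$$

## Appendix D. Proof of Theorem 3.2

We use two known results. For odd $K$ and integers $0\le u<K/2$, let
$$D_K(u)=D_K(K-u):=2\binom Ku^{-1}\sum_{w=0}^u\binom Kw-1.$$

**Fixed odd caps** (HXLZ, Theorem 3.1 and the discussion of their equation (3.5)). If all $k_j$ are odd, then every $A\in\mathcal D(k)$ satisfies
$$c_A(\mu)\le\mathbb E\big[\min_jD_{k_j}(U_j)\big], \tag{D.1}$$
where the $U_j\sim\mathrm{Bin}(k_j,(1+\mu_j)/2)$ are independent. Moreover, $\mu_j\,\mathbb E[D_{k_j}(U_j)]=\mathbb E[\operatorname{sign}(2U_j-k_j)]$.

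**Reverse Chernoff bound** (Klein and Young, 2015). If $X\sim\mathrm{Bin}(K,p)$, with $p,s\in(0,1/2]$ and $s^2Kp\ge3$, then
$$\mathbb P\big(X\le(1-s)Kp\big)\ge e^{-9s^2Kp}. \tag{D.2}$$

For $1\le w\le u<K/2$, we have $\binom K{w-1}/\binom Kw\le u/(K-u)$. Summing a geometric series and using symmetry gives
$$D_K(u)\le K/|2u-K|,\qquad 0\le u\le K. \tag{D.3}$$

Let $\ell:=\lceil n/2\rceil-1$. If $\log\ell<27$ (or $\ell=0$), then $n$ is bounded and the claim follows from Theorem 3.1(b). Assume therefore that $\log\ell\ge27$.

At least $\ell+1$ of the caps are at most $2B/n$, and we label these questions $1,\dots,\ell+1$. Raising caps only enlarges $\mathcal D(k)$. We may thus assume that all caps are odd, and that the first $\ell+1$ equal a common value $K\le4B/n$.

Take $\mu=(\kappa,\dots,\kappa)$, and put
$$p:=\frac{1-\kappa}2,\qquad s:=\min\Big\{\frac12,\sqrt{\frac{\log\ell}{9Kp}}\Big\},\qquad\epsilon:=(1-\kappa)s.$$
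For $j\le\ell$, the variable $K-U_j$ is $\mathrm{Bin}(K,p)$, and we claim that
$$\mathbb P\big(K-U_j\le(1-s)Kp\big)\ge1/\ell.$$
If $Kp\ge12$, then $3\le s^2Kp\le(\log\ell)/9$, and (D.2) applies. If $Kp<12$, then $\mathbb P(U_j=K)\ge4^{-Kp}\ge e^{-17}$, which suffices.

Let $\mathcal E$ be the event that $K-U_j\le(1-s)Kp$ for some $j\le\ell$. By independence, $\mathbb P(\mathcal E)\ge1/2$. On $\mathcal E$, some $j$ has $(2U_j-K)/K\ge\kappa+\epsilon$, so (D.3) bounds the minimum in (D.1) by $1/(\kappa+\epsilon)$. Off $\mathcal E$, we bound the minimum by $D_K(U_{\ell+1})$, which is independent of $\mathcal E$ and has mean at most $1/\kappa$. Hence
$$\eta_A(\mu)=1-\kappa c_A(\mu)\ge\mathbb P(\mathcal E)\frac\epsilon{\kappa+\epsilon}\ge\frac14\min\Big\{1,\frac\epsilon\kappa\Big\}.$$
Finally,
$$\epsilon=\min\Big\{\frac{1-\kappa}2,\sqrt{\frac{2(1-\kappa)\log\ell}{9K}}\Big\},$$
and the result follows from $K\le4B/n$ and $\log\ell\ge\frac12\log n$. $\square$

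## Appendix E. Technical lemmas

**Lemma E.1.** *In Algorithm 1, the following statements hold for $t\ge4n$.*

*(i) We have $\|S_{t+1}\|\le\max\{\|S_t\|+1,\,4n\}$ and $\|S_t\|\le t$.*

*(ii) The process $S_t-t\mu$ is a mean-zero martingale, and $\mathbb E(S_{t,i}-t\mu_i)^2\le8nt$ for each $i$.*

*Proof.* Since $\pi_i\ge1/(2n)$, we have $0\le J_i\le4n$. Thus
$$b_iS_{t+1,i}=|S_{t,i}|+1-J_i\in\big[1-4n,\ |S_{t,i}|+1\big].$$
This proves the first bound in (i). The second follows by induction from $\|S_{4n}\|\le4n$.

For (ii), the identity $\mathbb E[J_i\mid\mathcal F_t]=1-b_i\mu_i$ shows that the increment $b_i(1-J_i)$ has conditional mean $\mu_i$. Its conditional variance is at most $\mathbb E[J_i^2\mid\mathcal F_t]\le4/\pi_i\le8n$. The initial value $S_{4n,i}$ has mean $4n\mu_i$ and variance at most $16n^2\le8n\cdot4n$. Adding the variances completes the proof. $\square$

**Lemma E.2.** *For $s\in\mathbb R^n$ and $0<a\le a'$, the function (B.1) satisfies:*

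*(i) $\|s\|\le\Phi_a(s)\le\|s\|+2\sqrt{2na}$;*

*(ii) $\Phi_{a'}(s)\le\Phi_a(s)+(a'-a)\sqrt{2n/a}$.*

*Proof.* The lower bound in (i) is immediate. For the upper bound, take $u=\|s\|+\sqrt{2na}$, so that each of the $2n$ denominators is at least $\sqrt{2na}$.

For (ii), let $u$ be the minimizer for $\Phi_a(s)$, and let $y_1,\dots,y_{2n}$ be the numbers $1/(u\pm s_i)$. Stationarity gives $\sum_jy_j^2=1/a$. Inserting the same $u$ into $\Phi_{a'}(s)$ and applying the Cauchy–Schwarz inequality gives
$$\Phi_{a'}(s)-\Phi_a(s)\le(a'-a)\sum_jy_j\le(a'-a)\sqrt{2n/a}.\qquad\square$$
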